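\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\title{On Generic Singularity of the Law\\ of Exponential Integrals of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bivariate L\'evy process $(\xi,\eta)$, the integral $I=\int_0^\infty e^{-\xi_{t-}}\,d\eta_t$ is known to have no atoms unless it is constant, and to have a density under many additional assumptions. We show that, in the sense of Baire category, having a density is exceptional. Among processes with jumps bounded by one and $E\xi_1>0$, with or without independence of $\xi$ and $\eta$, the law of $I$ is continuous singular on a dense $G_\delta$ set. In particular it can be singular when $\xi$ and $\eta$ are independent, have bounded jumps and are both of unbounded variation. Generic singularity also holds among compound Poisson processes with any fixed number $m\ge3$ of jump sizes. Thus a generic self-similar measure on the line with $m\ge3$ increasing maps is singular, however close to one the contraction ratios are, and the dimension is less than one on a dense set of parameters. These results come from an analogue of Erd\H{o}s's theorem on Pisot numbers for rational multipliers which generate a group of rank at most three. We show that this analogue fails in every higher rank.
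\end{abstract}

\section{Introduction}\label{s1}

This paper is concerned with the question of when the exponential integral
\[
I:=\int_0^\infty e^{-\xi_{t-}}\,d\eta_t
\]
of a bivariate L\'evy process $(\xi,\eta)$ has a Lebesgue density. The laws of such integrals are the stationary laws of generalised Ornstein--Uhlenbeck processes (Lindner and Maller~\cite{LM}). They include the self-similar measures on the line with positive ratios: if $(\xi,\eta)$ is a compound Poisson process whose jumps take the values $(-\log a_i,b_i)$ with probabilities $p_i$, $i=1,\dots,m$, then the law $\nu$ of $I$ is the solution of
\begin{equation}\label{eq-ss}
\nu=\sum_{i=1}^m p_i\,\nu\circ g_i^{-1},\qquad g_i(x):=a_ix+b_i .
\end{equation}

Bertoin, Lindner and Maller~\cite{BLM}, Theorem~2.2, proved that $I$ has no atoms unless it is constant. They obtained a density for non-constant $I$ when $\xi$ has no positive jumps, and also when $\eta_t=t$. For independent $\xi$ and $\eta$, Behme et al.~\cite{BLRR} found many more sufficient conditions. It is enough, for instance, that $\xi$ has a Gaussian part, or bounded variation and non-zero drift, or a L\'evy measure which is not singular. Even for \eqref{eq-ss}, where none of this applies, there is much evidence that weak contraction produces a density. Saglietti, Shmerkin and Solomyak~\cite{SSS} showed that, for fixed $p$ and distinct $b_i$, the law $\nu$ is absolutely continuous for Lebesgue almost every $a\in(0,1)^m$ with
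\begin{equation}\label{eq-super}
-\sum_i p_i\log p_i>\chi:=-\sum_i p_i\log a_i .
\end{equation}
Kittle and Kogler~\cite{KK1} gave explicit absolutely continuous examples with unequal $a_i$ close to one.

As far as we know, the singular examples in the literature come from two sources. One is a direct entropy count, as when the inequality \eqref{eq-super} is reversed. The other is arithmetic, and requires $\xi$ to live on a lattice $(\log\theta)\Z$. It goes back to the work of Erd\H{o}s~\cite{Erdos} and Garsia~\cite{Garsia} on Bernoulli convolutions with a Pisot number $\theta$. It was used for L\'evy integrals by Lindner and Sato~\cite{LS}, and in related settings in \cite{Bremont,BT}. Certain non-Pisot values of $\theta$ have recently been added in \cite{OpenAI,CFMZ}. Simon and V\'ag\'o~\cite{SV} found one-parameter families, with a fixed common ratio such as $1/3$, in which singularity is generic. Non-lattice $\xi$ behave differently. If $a\in(0,1)^m$, some $\log a_i/\log a_j$ is irrational and $I$ is not constant, then the characteristic function of $I$ tends to zero (Li and Sahlsten~\cite{LiS}), so Erd\H{o}s's argument is not available.

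We shall show that singular laws are nevertheless dense, and even generic. For every $m\ge3$, almost every $p$ and every rational $b\neq0$, the solution of \eqref{eq-ss} is continuous singular for a dense $G_\delta$ set of ratios $a$, and has dimension less than one for a dense set of them (Theorem~\ref{thm-finite}). So the exceptional null set in \cite{SSS} is residual, and no open condition on $(a,b,p)$, such as closeness of the ratios to one, guarantees a density. Singularity is also generic among all L\'evy processes with jumps bounded by one and $E\xi_1>0$, and among those with independent components (Theorem~\ref{thm-levy}). In particular, independence, bounded jumps and unbounded variation of both $\xi$ and $\eta$ do not together imply absolute continuity.

The mechanism is studied in Section~\ref{s2}. There the $a_i$ are rational, and every prime which occurs in them accumulates in the numerator of $e^{\xi_t}$. (In this situation the real line is the Poisson boundary of the associated random walk; see Brofferio~\cite{Brofferio}.) The exponents of the primes in $e^{\xi_t}$ perform a random walk on a lattice of some rank $d$, and $I$ is biased modulo one at the frequencies $e^{\xi_t}$ which this walk visits. As the path is random, the bias at a given frequency $w$ is only of order $(\log w)^{-(d-1)/2}$. But for $d\le3$ the squares of these biases are not summable, and this forces singularity (Theorem~\ref{thm-crit}). For $d\ge4$ the conclusion fails (Example~\ref{ex-base}). The same threshold is familiar from directed polymers~\cite{Bolthausen} and from the detection of a random path in noise~\cite{ACHZ}.

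The main difficulty is that the biases are complex numbers, which may cancel. We isolate a quantity, the flux, which records whether they do. We prove that it is analytic along certain lines of jump rates (Proposition~\ref{prop-an}). In Section~\ref{s3} we approximate arbitrary parameters by rational ones for which such a line leads to a point where the flux visibly does not vanish. A decay estimate which underlies all of this is proved in the Appendix.

We conclude the introduction with some notation. L\'evy measures are denoted by $\Pi_\xi$ and $\Pi_\eta$, and we refer to Sato~\cite{Sato} for general facts on L\'evy processes. We write $\ee(x):=e^{2\pi \mathrm{i}x}$, and $\|x\|$ for the distance from $x\in\R$ to $\Z$. The law of $I$ is $\nu$, and $\varphi(w):=E\,\ee(wI)$. By $\dim\nu$ we mean the least Hausdorff dimension of a Borel set carrying $\nu$. We call $\nu$ \emph{almost Lipschitz} if its distribution function is H\"older continuous of every order less than one; this implies $\dim\nu=1$. For a non-zero rational $q$ and a prime $\ell$, $v_\ell(q)$ is the exponent of $\ell$ in $q$, and $h(q):=\sum_\ell|v_\ell(q)|\log\ell$ is the height of $q$. Shannon entropy is denoted by $H$ and Lebesgue measure by $\lambda$. Probability vectors have strictly positive entries. The letters $c$ and $C$ stand for positive constants whose values may change from line to line.

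\section{Exponential integrals with rational multipliers}\label{s2}

In this section $(\xi,\eta)$ is a compound Poisson process which makes the jump $(-\log a_i,b_i)$ at rate $\pi_i>0$, $i=1,\dots,m$. We put $p_i:=\pi_i/\sum_j\pi_j$ and assume that $\chi>0$. Let $\iota_1,\iota_2,\dots$ be the types of the successive jumps, and write
\[
G_n(x):=g_{\iota_1}\circ\dots\circ g_{\iota_n}(x)=:A_nx+B_n .
\]
Then $I=B_n+A_nI^{(n)}$, where $I^{(n)}$ is the copy of $I$ built from $\iota_{n+1},\iota_{n+2},\dots$. Since $EA_1^\delta<1$ for some $\delta\in(0,1)$, we have
\begin{equation}\label{eq-mom}
\sup_nE|B_n|^\delta<\infty,\qquad E|I-B_n|^\delta\le Ce^{-cn}.
\end{equation}
As $G_n(x)\to I$ a.s.\ for each $x$, the law $\nu$ is the only finite signed measure of total mass one which satisfies \eqref{eq-ss}. Its absolutely continuous part also satisfies \eqref{eq-ss}, so $\nu$ is either absolutely continuous or singular.

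Fix $R_0>0$ with $\nu([-R_0,R_0])\ge1/2$. By ergodicity, for each $n$ we a.s.\ have $|I^{(kn)}|\le R_0$ for infinitely many $k$. The interval $g_i^n([-R_0,R_0])$ has length $2R_0a_i^n$ and mass at least $p_i^n/2$. Therefore
\begin{equation}\label{eq-notLip}
\text{if $p_i>a_i$ for some $i$, then $\nu$ is not almost Lipschitz.}
\end{equation}

\subsection{The flux}

For rational $a_i$, let $S$ be the set of primes $\ell$ such that $v_\ell(a_i)\ne0$ for some $i$. Our substitute for the Pisot property is the following condition, which is assumed in Sections 2.1--2.3.

\begin{itemize}
\item[(P)] The $a_i$ and $b_i$ are rational, the $g_i$ have no common fixed point, $S\neq\emptyset$, and
\[
\chi_\ell:=-\sum_ip_i\,v_\ell(a_i)>0\qquad\text{for all }\ell\in S .
\]
\end{itemize}

Note that $\chi=\sum_{\ell\in S}\chi_\ell\log\ell$. Multiplying $I$ by the least common denominator of the $b_i$, we take the $b_i$ to be integers. Let $\Gamma$ be the multiplicative group generated by the $a_i$, and let $d$ be its rank. The map $\vv:=(v_\ell)_{\ell\in S}$ identifies $\Gamma$ with a lattice of rank $d$ in $\Z^S$. Hence $\Gamma_L:=\{\gamma\in\Gamma:h(\gamma)\le L\}$ has $O(L^d)$ elements as $L\to\infty$.

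Put $W_n:=1/A_n$ and $Y_n:=\sum_{k=1}^nW_kb_{\iota_k}$. Reversing the order of the first $n$ jumps shows that $(1/A_n,B_n/A_n)$ has the same law as $(W_n,Y_n)$. By (P), for $\gamma\in\Gamma$ the numbers $\gamma W_k$ are a.s.\ integers from some index on. So $\gamma Y_n$ is eventually equal modulo one to a countably valued random variable $Z_\gamma\in\R/\Z$. For $w=u\gamma$ with $u\in\Z$ define
\[
\psi(w):=\lim_{n\to\infty}E\,\ee(wY_n)=E\,\ee(uZ_\gamma),\qquad
\kappa_n(w):=\sup_{|F|\le1}\big|E[F(W_n)\ee(wY_n)]\big| ,
\]
where $F$ runs through complex functions on $\Gamma$. By the Markov property, $\kappa_n(w)$ is non-increasing in $n$, and
\begin{equation}\label{eq-psi}
\psi(w)=E[\psi(wW_n)\ee(wY_n)],\qquad|\psi(w)|\le\kappa_n(w).
\end{equation}
These quantities are very small at frequencies which have moderate size but large height.

\begin{lemma}\label{lem-decay}
For every $M>0$ there is a constant $C_M$, which can be chosen locally uniformly in $p$, such that
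\[
\kappa_n(u\gamma)\le C_M\,h(\gamma)^{-M}
\]
whenever $u\in\Z\setminus\{0\}$, $\gamma\in\Gamma\setminus\{1\}$, $\log|u|+|\log\gamma|\le h(\gamma)^{1/8}$ and $n\ge h(\gamma)^{1/4}$.
\end{lemma}

The proof is given in the Appendix. Now fix $u\in\Z\setminus\{0\}$, and for $f:\Gamma\to\mathbb C$ let
\[
\cP f(\gamma):=\sum_ip_i\,\ee(u\gamma b_i)f(\gamma a_i),\quad\text{so that}\quad
\cP^nf(\gamma)=E[\ee(u\gamma B_n)f(\gamma A_n)] .
\]
The substitution $\gamma\mapsto\gamma/A_n$ and time reversal give
\begin{equation}\label{eq-dual}
\sum_{\gamma\in\Gamma}F(\gamma)\,\cP^nf(\gamma)=\sum_{\gamma\in\Gamma}f(\gamma)\,E[F(\gamma W_n)\ee(u\gamma Y_n)],
\end{equation}
provided that $\sum_\gamma|F(\gamma)|\,E|f(\gamma A_n)|<\infty$. With $\Theta:=\one_{[1,\infty)}$, put
\[
\rho_u(\gamma):=E[(\Theta(\gamma)-\Theta(\gamma A_1))\ee(u\gamma I)]
=\sum_ip_i(\Theta(\gamma)-\Theta(\gamma a_i))\,\ee(u\gamma b_i)\varphi(u\gamma a_i).
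\]
This function is bounded by one and vanishes unless $|\log\gamma|\le C$. We define the \emph{flux} by
\begin{equation}\label{eq-flux}
\sigma(u):=\sum_{\gamma\in\Gamma}\psi(u\gamma)\rho_u(\gamma),\qquad u\in\Z\setminus\{0\}.
\end{equation}
The series converges absolutely, since by Lemma~\ref{lem-decay} the function $\gamma\mapsto\psi(u\gamma)$ is summable over every set of the form $\{|\log\gamma|\le K\}$. From $I=B_k+A_kI^{(k)}$ we obtain the telescoping sum
\begin{equation}\label{eq-tele}
\sum_{k=0}^{n-1}\cP^k\rho_u(\gamma)=E[(\Theta(\gamma)-\Theta(\gamma A_n))\ee(u\gamma I)],
\end{equation}
which tends to $\Theta(\gamma)\varphi(u\gamma)$ as $n\to\infty$. Multiplying \eqref{eq-tele} by $\psi(u\gamma)$, summing, and using \eqref{eq-dual} and \eqref{eq-psi}, we find that
\begin{equation}\label{eq-nflux}
n\,\sigma(u)=\sum_{\gamma\in\Gamma}\psi(u\gamma)\,E[(\Theta(\gamma)-\Theta(\gamma A_n))\ee(u\gamma I)],\qquad n\ge1 .
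\end{equation}

\subsection{A criterion for singularity}

We need three lemmas. The first shows that a non-zero flux is visible in $\varphi$ at arbitrarily high frequencies.

\begin{lemma}\label{lem-tube}
Suppose that $\sigma(u)\ne0$. Then for all large $N$ there is a set $\Lambda_N\subset\Gamma\cap\N\cap[e^{\chi N/2},e^{3\chi N}]$ such that
\[
\#\Lambda_N\le CN^{(d+1)/2}\qquad\text{and}\qquad\Big|\sum_{\gamma\in\Lambda_N}\varphi(u\gamma)\Big|\ge cN .
\]
\end{lemma}

\begin{proof}
The random walk $\vv(W_n)$ has bounded steps with mean $\boldsymbol\chi:=(\chi_\ell)_{\ell\in S}$. For $R\ge1$, to be chosen later, let
\[
\Lambda_N:=\{\gamma\in\Gamma:|\vv(\gamma)-t\boldsymbol\chi|\le R\sqrt N\text{ for some }t\in[N,2N]\}.
\]
For fixed $R$ and large $N$, this set has the stated location and size. By \eqref{eq-tele} and \eqref{eq-dual},
\[
\frac1N\sum_{\gamma\in\Lambda_N}\varphi(u\gamma)=\sum_{\gamma\in\Gamma}\rho_u(\gamma)K_N(\gamma),\qquad
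K_N(\gamma):=\frac1N\sum_{n\ge0}E[\one_{\Lambda_N}(\gamma W_n)\ee(u\gamma Y_n)].
\]
The rearrangement is allowed because $\Lambda_N$ is finite and $\sum_nE|\rho_u(\gamma A_n)|<\infty$, the walk $\log A_n$ being transient.

Let $\gamma$ be such that $\rho_u(\gamma)\neq0$. From any starting point, the expected number of visits of $\log W_n$ to $[\chi N/2,3\chi N]$ is at most $CN$. In particular $|K_N(\gamma)|\le C$. If $\gamma W_n\in\Lambda_N$, then $n\ge cN$, and hence $h(\gamma)\le3\chi N+h(W_n)\le Cn$. So if $h(\gamma)$ is large, only indices $n\ge n_0:=\lceil h(\gamma)^{1/4}\rceil$ contribute to $K_N(\gamma)$. The Markov property at time $n_0$ then gives $|K_N(\gamma)|\le C\kappa_{n_0}(u\gamma)$. By Lemma~\ref{lem-decay},
\begin{equation}\label{eq-dom}
|K_N(\gamma)|+|\psi(u\gamma)|\le C(1+h(\gamma))^{-d-1}
\end{equation}
for all $N\ge N_0(R)$, with $C$ independent of $\gamma$ and $R$.

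Now fix $\gamma$ and let $N\to\infty$. By Hoeffding's inequality, the indices $n$ at distance more than $N^{2/3}$ from $[N,2N]$ contribute $o(1)$ to $K_N(\gamma)$. The remaining indices outside $[N,2N]$ contribute $O(N^{-1/3})$. For $n\in[N,2N]$ we have $P(\gamma W_n\notin\Lambda_N)\le C/R^2$ by Chebyshev's inequality, while $E\,\ee(u\gamma Y_n)\to\psi(u\gamma)$. Thus $\limsup_N|K_N(\gamma)-\psi(u\gamma)|\le C/R^2$. Together with \eqref{eq-dom} this yields
\[
\limsup_{N\to\infty}\Big|\frac1N\sum_{\gamma\in\Lambda_N}\varphi(u\gamma)-\sigma(u)\Big|
\le C\sum_{\gamma\in\Gamma}\min\{R^{-2},(1+h(\gamma))^{-d-1}\}.
\]
For large $R$ the right hand side is less than $|\sigma(u)|/2$.
\end{proof}

The second lemma is a moment inequality, obtained by the martingale method of Gundy and Varopoulos~\cite{GV}. The norms are those of $L^q([0,1])$.

\begin{lemma}\label{lem-Lq}
Let $F(x)=\sum_{\gamma\in\Gamma\cap\N}c_\gamma\ee(u\gamma x)$ be a finite sum, where $u\in\Z\setminus\{0\}$. Then $\|F\|_q\le(2q)^{d/2}\|F\|_2$ for all $q\ge2$.
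\end{lemma}

\begin{proof}
Given a prime $\ell$, write $F=\sum_jF_j$, where $F_j$ contains the terms with $v_\ell(u\gamma)=j$. Then $\sum_{j\ge k}F_j$ is the conditional expectation of $F$ given $\ell^kx$ modulo one. So the $F_j$, taken in decreasing order of $j$, are martingale differences. Real martingale differences $X_j$ satisfy $\|\sum X_j\|_q^2\le(q-1)\sum\|X_j\|_q^2$ (Rio~\cite{Rio}, Theorem~2.1). Applying this to real and imaginary parts, we get $\|F\|_q^2\le2q\sum_j\|F_j\|_q^2$. There are $d$ primes in $S$ whose exponents determine an element of $\Gamma$. Using the inequality for each of them in turn gives $\|F\|_q^2\le(2q)^d\sum|c_\gamma|^2$.
\end{proof}

The third lemma is needed only for $d=3$. When all $a_i<1$ it is a theorem of Kittle and Kogler~\cite{KK2}. We give a proof which covers contraction on average.

\begin{lemma}\label{lem-Lp}
If $\nu$ has a density $f$, then $E f(I)^\varepsilon<\infty$ for some $\varepsilon>0$.
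\end{lemma}

\begin{proof}
Let $\tilde f$ be the Poisson integral of $f$ in the upper half plane, and let $f^*$ be its Hardy--Littlewood maximal function. Put $z_n:=B_n+\mathrm iA_n$, and for $t>\tilde f(\mathrm i)$ let $\tau:=\inf\{n:\tilde f(z_n)>t\}$. The hyperbolic distance from $z_n$ to $z_{n+1}$ is bounded, so Harnack's inequality gives $\tilde f(z_\tau)\le Ct$ on $\{\tau<\infty\}$. Along the indices with $|I^{(n)}|\le R_0$, the points $z_n$ tend to $I$ non-tangentially. By Fatou's theorem and the absolute continuity of $\nu$, it follows that $\tau<\infty$ a.s.\ on $\{f(I)>t\}$.

On $\{\tau<\infty\}$, the function $x\mapsto f(B_\tau+A_\tau x)$ has mean $\tilde f(z_\tau)\le Ct$ under the standard Cauchy law. The set where it exceeds $Kt$ therefore has Cauchy measure at most $C/K$. So this set has $\nu$-measure at most $\omega(K)$, for a deterministic function $\omega$ which tends to zero as $K\to\infty$. By the strong Markov property, for $K\geq1$,
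\[
P(f(I)>Kt)\le\omega(K)\,P(\tau<\infty).
\]
On the other hand, if $\tau<\infty$ and $|I^{(\tau)}|\le R_0$, then $f^*(I)\ge2c_0\tilde f(z_\tau)>2c_0t$, where $c_0>0$ depends only on $R_0$. The maximal inequality $\lambda(f^*>2s)\le Cs^{-1}\int_{\{f>s\}}f\,d\lambda$ now gives
\[
\tfrac12P(\tau<\infty)\le P(f(I)>c_0t)+c_0t\,\lambda(f^*>2c_0t)\le C\,P(f(I)>c_0t).
\]
For a suitable large $K$ we conclude that $P(f(I)>Kt)\le\frac12P(f(I)>c_0t)$ for all large $t$. Hence the tail of $f(I)$ decays at least polynomially.
\end{proof}

We can now give the criterion.

\begin{theorem}\label{thm-crit}
Assume {\rm(P)}.
\begin{itemize}
\item[(i)] If $\sigma\equiv0$, then $\nu$ is almost Lipschitz.
\item[(ii)] If $\sigma\not\equiv0$ and $d\le2$, then $\dim\nu<1$.
\item[(iii)] If $\sigma\not\equiv0$ and $d\le3$, then $\nu$ is singular.
\end{itemize}
In particular, if $d\le3$ then $\nu$ is singular or almost Lipschitz, and if $d\le2$ then $\dim\nu=1$ holds if and only if $\sigma\equiv0$.
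\end{theorem}

\begin{proof}
(i) Fix $\varepsilon>0$, let $N$ be large, and put $n:=\lceil N^\varepsilon\rceil$ and $L:=n^9$. Only terms with $|\log\gamma|\le Cn$ occur in \eqref{eq-nflux}. If $0<|u|<N$, Lemma~\ref{lem-decay} applies to all such terms with $h(\gamma)>L$. Taking $M$ large in terms of $\varepsilon$, and using $\sigma(u)=0$, we get
\[
\Big|\sum_{\gamma\in\Gamma_L}E\big[(\Theta(\gamma)-\Theta(\gamma A_n))\,\ee(u(\gamma I+Z'_\gamma))\big]\Big|\le\frac1N,\qquad0<|u|<N,
\]
where $(Z'_\gamma)$ is a copy of $(Z_\gamma)$ independent of $(\iota_k)$. For $u=0$ the left hand side is at most $\#\Gamma_L$. Let $F_N(t):=\sum_{|u|<N}(1-|u|/N)\ee(ut)$ be the Fej\'er kernel. It follows that, for every $x\in\R$,
\[
\sum_{\gamma\in\Gamma_L}E\big[(\Theta(\gamma)-\Theta(\gamma A_n))\,F_N(\gamma I+Z'_\gamma-x)\big]\le CL^d .
\]
We have $0\le F_N\le N$ and $P(A_n\ge1)\le e^{-cn}$. On $\{A_n<1\}$ all the differences $\Theta(\gamma)-\Theta(\gamma A_n)$ are non-negative, and the one for $\gamma=1$ equals one. Hence $EF_N(I+Z_1'-x)\le CL^d$. Restrict this expectation to a fixed atom of $Z_1'$, and use that $F_N(t)\ge cN$ for $|t|\le1/(2N)$. We find that every interval of length $1/N$ has $\nu$-measure at most $CN^{9d\varepsilon-1}$. As $\varepsilon$ was arbitrary, (i) follows.

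(ii) We follow Garsia~\cite{Garsia} in looking for an entropy deficit at a single scale. Fourier coefficients are converted into such a deficit in \cite{CFMZ}, by means of Riesz products; here Lemma~\ref{lem-Lq} takes their place.

Choose $u$ with $\sigma(u)\ne0$, and for large $N$ put
\[
F(x):=(\#\Lambda_N)^{-1/2}\Big|\sum_{\gamma\in\Lambda_N}\ee(u\gamma x)\Big| .
\]
This function has period one, is bounded by $CN$, and has Lipschitz constant at most $e^{4\chi N}$. Since $d\le2$, Lemma~\ref{lem-tube} gives $EF(I)\ge cN^{1/4}$. Lemma~\ref{lem-Lq} gives $\|F\|_q\le2q$ for all $q\ge1$, so that $\int_0^1e^{F/10}\,d\lambda\le C$. Take $n:=KN$, with an integer constant $K$ so large that
\[
P(|I-B_n|>e^{-4\chi N})+P(W_n<e^{4\chi N})\le Ce^{-N};
\]
this is possible by \eqref{eq-mom} and $EA_1^\delta<1$. Then $EF(B_n)\ge cN^{1/4}$ for large $N$.

Let $Q$ be the least common denominator of $A_0,\dots,A_n$. Then $QB_n\in\Z$, $Q\ge W_n$, and $v_\ell(Q)=\max_{k\le n}v_\ell(W_k)$. Each $v_\ell(W_k)$, $\ell\in S$, is a random walk with bounded steps and positive mean, so $E[v_\ell(Q)-v_\ell(W_n)]\le C$. Therefore $E\log Q\le n\chi+C$.

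Given $Q$, the fractional part $\{B_n\}$ lies in $\{j/Q:0\le j<Q\}$. Any random variable $X$ with values in a finite set satisfies $H(X)+Ef(X)\le\log\sum_xe^{f(x)}$ for all real $f$. Hence
\[
H(\{B_n\}\mid Q)+\tfrac1{10}EF(B_n)\le E\log\sum_{j=0}^{Q-1}e^{F(j/Q)/10}.
\]
If $Q\ge e^{4\chi N}$, then the sum is at most $CQ$, by comparison with the integral. Otherwise it is at most $Qe^{CN}$, and this case has probability at most $Ce^{-N}$. Thus $H(\{B_n\}\mid Q)\le n\chi-cN^{1/4}+C$. The pair $(A_n,Q)$ takes $O(n^{2\#S})$ values, and $H(\lfloor B_n\rfloor)\le C$ by \eqref{eq-mom}. Altogether,
\[
H(G_n)\le n\chi-cN^{1/4}+C\log N .
\]
We fix $N$ so large that $H(G_n)<n\chi$.

Write $G_{kn}=G^{(1)}\circ\dots\circ G^{(k)}$ with independent factors having the law $\mu$ of $G_n$. The interval $G_{kn}([-R_0,R_0])$ has length $2R_0A_{kn}$ and $\nu$-measure at least $\frac12\prod_{j\le k}\mu(\{G^{(j)}\})$. It contains $I$ for infinitely many $k$. By the strong law of large numbers,
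\[
\liminf_{r\downarrow0}\frac{\log\nu([I-r,I+r])}{\log r}\le\frac{H(G_n)}{n\chi}\quad\text{a.s.}
\]
The usual covering argument gives $\dim\nu\le H(G_n)/(n\chi)<1$.

(iii) Suppose that $\nu$ is not singular, so that it has a density $f$. Put $w(x):=(1+x^2)f(x)$. By Lemma~\ref{lem-Lp} and \eqref{eq-mom}, $Ew(I)^{1/(q-1)}<\infty$ for some large $q$. For $F$ as in Lemma~\ref{lem-Lq}, H\"older's inequality gives
\[
E|F(I)|\le C\Big(E\frac{|F(I)|^q}{w(I)}\Big)^{1/q}\le C\Big(\int_\R\frac{|F(x)|^q}{1+x^2}\,dx\Big)^{1/q}\le C\|F\|_q\le C\|F\|_2 .
\]
By duality, $\sum_{\gamma\in\Gamma\cap\N}|\varphi(u\gamma)|^2<\infty$ for every $u\neq0$. But if $\sigma(u)\ne0$, then Lemma~\ref{lem-tube} and the Cauchy--Schwarz inequality give $\sum_{\gamma\in\Lambda_N}|\varphi(u\gamma)|^2\ge cN^{(3-d)/2}\ge c$ for all large $N$. Since $\min\Lambda_N\to\infty$, this is a contradiction.
\end{proof}

\noindent{\bf Remark.}\ Let (P) hold, with any rank $d$, and suppose that $\nu$ is not almost Lipschitz. Then part (i) and Lemma~\ref{lem-tube} show that
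\[
\limsup_{w\to\infty}\,(\log w)^{(d-1)/2}|\varphi(w)|>0 .
\]
By \eqref{eq-notLip}, this applies to the maps $x/2$ and $(x+2)/3$ with arbitrary weights, so these measures do not have polynomial Fourier decay. For other self-similar measures with slow decay see Baker and Banaji~\cite{BB}, who also report logarithmic lower bounds obtained by Paukkonen, Sahlsten and Streck.

\subsection{Dependence on the jump rates}

When the $a_i$ are close to one, we have no means of evaluating \eqref{eq-flux} directly. We shall instead move the rates. Keep $a$ and $b$ fixed, and write $\sigma(u;\pi)$ to show the dependence on $\pi\in(0,\infty)^m$. Call
\[
\mathbf d(\pi):=-\sum_i\pi_i\vv(a_i)
\]
the \emph{drift vector}. It is a positive multiple of $(\chi_\ell)_{\ell\in S}$, so changes of $\pi$ which preserve $\mathbf d(\pi)$ also preserve (P).

\begin{proposition}\label{prop-an}
Assume {\rm(P)}, and let $\zeta\in\R^m$ satisfy $\sum_i\zeta_i\vv(a_i)=0$. Then for each $u\in\Z\setminus\{0\}$ the function $s\mapsto\sigma(u;\pi+s\zeta)$ is real analytic on the interval where $\pi+s\zeta\in(0,\infty)^m$.
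\end{proposition}

\begin{proof}
It is enough to work near $s=0$. We first prove a sector condition, of the kind known for centred random walks on groups (cf.\ Mathieu~\cite{Mathieu}). Let $\mathcal G$ be the group generated by the $g_i$. For $g(x)=ax+b$ in $\mathcal G$ put $U_gf(\gamma):=\ee(u\gamma b)f(\gamma a)$. This is a unitary representation of $\mathcal G$ on $\ell^2(\Gamma)$. Define
\[
\mathcal E(f):=\sum_i\|U_{g_i}f-f\|_2^2,\qquad q_g(f):=\langle U_gf-f,f\rangle .
\]
Writing $g$ as a word in the generators, we see that $\|U_gf-f\|_2^2\le C_g\mathcal E(f)$. Moreover
\[
q_{gg'}(f)-q_g(f)-q_{g'}(f)=\langle U_{g'}f-f,\,U_g^{-1}f-f\rangle .
\]
Hence $g\mapsto[q_g]$ is a homomorphism from $\mathcal G$ into a vector space, namely that of all complex functions on $\ell^2(\Gamma)$ modulo those bounded in modulus by a multiple of $\mathcal E$.

Choose $j$ with $a_j=r/r'\ne1$, where $r,r'\in\N$. Every translation $g\in\mathcal G$ satisfies $g_jg^{r'}g_j^{-1}=g^r$, so $(r-r')[q_g]=0$ and $[q_g]=0$. Thus $[q_g]$ depends only on the ratio $a$ of $g$, and is a linear function of $\vv(a)$. The assumption on $\zeta$ therefore gives
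\[
\Big|\sum_i\zeta_iq_{g_i}(f)\Big|\le C\,\mathcal E(f),\qquad f\in\ell^2(\Gamma).
\]
For complex $s$ let $\mathcal L_s:=\sum_i(\pi_i+s\zeta_i)(U_{g_i}-1)$. Since $\operatorname{Re}q_g(f)=-\frac12\|U_gf-f\|_2^2$, we have $\operatorname{Re}\langle\mathcal L_sf,f\rangle\le(-c+C|s|)\mathcal E(f)$. Consequently there is $r_0>0$ such that
\begin{equation}\label{eq-contr}
e^{t\mathcal L_s}\text{ is a contraction of $\ell^2(\Gamma)$ for all $t\ge0$ and $|s|\le r_0$.}
\end{equation}
The same is true of its transpose. We also take $r_0$ so small that $r_0|\zeta_i|<\pi_i/2$ for all $i$, and put $p_i(s):=(\pi_i+s\zeta_i)/\sum_j(\pi_j+s\zeta_j)$.

For $L\in\N$ define
\[
\varphi_L:=e^{L^2\mathcal L_s}\one_{\Gamma_{L^3}},\qquad\psi_L:=\big(e^{L^2\mathcal L_s}\big)^{\mathsf T}\one_{\Gamma_{L^3}},
\]
\[
\sigma_L(s):=\sum_{\gamma\in\Gamma_L}\psi_L(\gamma)\sum_ip_i(s)(\Theta(\gamma)-\Theta(\gamma a_i))\,\ee(u\gamma b_i)\varphi_L(\gamma a_i).
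\]
The function $\sigma_L$ is holomorphic on a neighbourhood of the disc $|s|\le r_0$, and \eqref{eq-contr} shows that $|\sigma_L(s)|\le CL^{3d}$ on this disc.

For real $s$, let $\mathcal N$ be an independent Poisson variable with mean $L^2\sum_i(\pi_i+s\zeta_i)$. Then, with respect to the weights $p(s)$,
\[
\varphi_L(\gamma)=E[\ee(u\gamma B_{\mathcal N})\one_{\Gamma_{L^3}}(\gamma A_{\mathcal N})],\qquad
\psi_L(\gamma)=E[\ee(u\gamma Y_{\mathcal N})\one_{\Gamma_{L^3}}(\gamma W_{\mathcal N})].
\]
Let $h(\gamma)\le2L$. Outside an event of probability $O(e^{-cL^2})$ we have $cL^2\le\mathcal N\le CL^2$, both indicators equal one, and $\gamma W_k\in\Z$ for all $k\ge\mathcal N$. Using also \eqref{eq-mom} and $\gamma\le e^{2L}$, we get
\[
|\varphi_L(\gamma)-\varphi(u\gamma)|+|\psi_L(\gamma)-\psi(u\gamma)|\le Ce^{-cL^2}.
\]
Lemma~\ref{lem-decay} controls the terms of \eqref{eq-flux} with $h(\gamma)>L$. Hence, for every $M$,
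\begin{equation}\label{eq-approx}
|\sigma_L(s)-\sigma(u;\pi+s\zeta)|\le C_ML^{-M},\qquad s\in[-r_0,r_0].
\end{equation}

So $\sigma_{L+1}-\sigma_L$ is $O(L^{3d})$ on the disc and $O(L^{-M})$ on its real diameter. By the two constants theorem, applied in each half disc, there is an absolute constant $\theta\in(0,1)$ such that it is $O(L^{3d-\theta M})$ for $|s|\le r_0/2$. Taking $M$ large, we see that $\sigma_L$ converges uniformly on this smaller disc. By \eqref{eq-approx} the limit is a holomorphic extension of $s\mapsto\sigma(u;\pi+s\zeta)$.
\end{proof}

\subsection{Some examples}

Theorem~\ref{thm-crit} and \eqref{eq-notLip} already give explicit singular laws. For instance, the maps $3x/8$ and $8x/9+1$ satisfy (P) when $1/2<p_1<2/3$, and then $\dim\nu<1$, although \eqref{eq-super} holds for $1/2<p_1\le3/5$. In the next example the jumps of $\eta$ may be arbitrarily frequent compared with those of $\xi$.

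\begin{example}\label{ex-ind}
Let $\xi$ and $\eta$ be independent, non-zero compound Poisson processes with finitely many jump sizes. Suppose that $e^{\xi_1}$ and $\eta_1$ are rational valued, that $E\,v_\ell(e^{\xi_1})>0$ for every prime $\ell$ such that $v_\ell(e^{\xi_1})$ is not a.s.\ zero, and that the values of $e^{\xi_1}$ generate a group of rank $d\le3$. Then
\[
\int_0^\infty e^{-\xi_{t-}}\,d\eta_{st}
\]
has a singular law, of dimension less than one if $d\le2$, for all $s>0$ outside a set with no accumulation point in $(0,\infty)$. If $\xi$ is a subordinator and $\eta$ is symmetric, then there are no exceptional values of $s$.
\end{example}

\begin{proof}
Condition (P) holds for every $s>0$. Changing $s$ changes only the rates of maps with $a_i=1$, so by Proposition~\ref{prop-an} each $\sigma(u)$ is analytic in $s\in(0,\infty)$. For large $t$, consider the event that $\xi_t\ge tE\xi_1/2$ and that $\eta$ does not jump before time $st$. It shows that
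\[
P\big(|I|\le R_0e^{-tE\xi_1/2}\big)\ge\tfrac14e^{-st\,\Pi_\eta(\R)} .
\]
For small $s$, therefore, $\nu$ is not almost Lipschitz, and some $\sigma(u)$ is non-zero by Theorem~\ref{thm-crit}(i). The zeros of this analytic function are isolated, and parts (ii) and (iii) of that theorem give the first claim.

Now let $\eta$ be symmetric and, without loss of generality, integer valued. Put $\Psi(w):=s\int(1-\cos2\pi wy)\,\Pi_\eta(dy)$. Conditioning on $\xi$ gives, for $\gamma\in\Gamma$,
\[
\varphi(\gamma)=E\exp\Big(-\int_0^\infty\Psi(\gamma e^{-\xi_t})\,dt\Big)>0,\qquad
\psi(\gamma)=E\exp\Big(-\int_0^\infty\Psi(\gamma e^{\xi_t})\,dt\Big)>0,
\]
both integrals being a.s.\ finite. If $\xi$ is a subordinator, then every map with $a_i\ne1$ has $a_i<1$ and $b_i=0$. Hence $\rho_1\ge0$ and $\rho_1(1)>0$, so $\sigma(1)>0$.
\end{proof}

The restriction on the rank in Theorem~\ref{thm-crit} is sharp. This can be seen from expansions in random bases with slightly biased digits.

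\begin{example}\label{ex-base}
Let $\ell_1,\dots,\ell_d$ be distinct primes, let $\mathcal K:=\{\ell_i\cdot\ell_1\cdots\ell_d:1\le i\le d\}$, and let $0<\varepsilon<1$. For $K\in\mathcal K$ and $j=0,\dots,K-1$, give the map $x\mapsto(x+j)/K$ the weight $(1+\varepsilon\cos(2\pi j/K))/(dK)$. Then {\rm(P)} holds with rank $d$, and $\nu$ is never almost Lipschitz, so that $\sigma\not\equiv0$. If $d\le3$, then $\nu$ is singular for every $\varepsilon$. If $d\ge4$, then $\nu$ has a square integrable density for all small $\varepsilon$.
\end{example}

\begin{proof}
The elements of $\mathcal K$ are multiplicatively independent integers, which gives (P) and the rank. For small $r$ let $\tau:=\min\{n:W_n\ge1/r\}$. Given the bases $K$, the first $\tau$ digits $j$ all vanish with probability $(1+\varepsilon)^\tau/W_\tau$, and in that case $I\le r$. Since $W_\tau\le C/r$ and $\tau\ge c\log(1/r)$, the law $\nu$ is not almost Lipschitz. The case $d\le3$ follows from Theorem~\ref{thm-crit}.

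Let $d\ge4$. For densities on $[0,1)$, extended periodically, \eqref{eq-ss} reads $f=T_0f+\varepsilon T_1f$, where
\[
T_0f(x):=\frac1d\sum_{K\in\mathcal K}f(Kx),\qquad
T_1f(x):=\frac1d\sum_{K\in\mathcal K}\cos\Big(\frac{2\pi\lfloor Kx\rfloor}K\Big)f(Kx).
\]
Both operators are contractions of $L^2([0,1])$. The shift $x\mapsto x+1/K$ multiplies $\ee(\pm\lfloor Kx\rfloor/K)f(Kx)$ by $\ee(\pm1/K)$, so all frequencies of this function are congruent to $\pm1$ modulo $K$. Thus all frequencies of $F:=T_1f$ are coprime to $\ell_1\cdots\ell_d$, and the functions $F(\gamma\,\cdot)$, $\gamma\in\Gamma\cap\N$, are orthogonal and have mean zero. We have $T_0^nF=\sum_\gamma P(W_n=\gamma)F(\gamma\,\cdot)$, and the value of $W_n$ determines $n$. So $T:=\sum_{n\ge0}T_0^nT_1$ converges strongly, and the square of its norm is at most
\[
\sum_{n\ge0}\sum_\gamma P(W_n=\gamma)^2\le\sum_{n\ge0}\max_\gamma P(W_n=\gamma)\le C\sum_{n\ge1}n^{-(d-1)/2}<\infty .
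\]
For small $\varepsilon$ the series $f:=\sum_{k\ge0}(\varepsilon T)^k1$ converges in $L^2$. Its sum has integral one and satisfies $f=1+\varepsilon Tf$, whence $f-T_0f=\varepsilon T_1f$. By uniqueness in \eqref{eq-ss}, $f$ is the density of $\nu$.
\end{proof}

\section{Generic exponential integrals}\label{s3}

For $K>0$, let $\mathcal X_K$ be the set of bivariate L\'evy processes with jumps in $[-K,K]^2$ and $E\xi_1>0$. We identify a process with the law of $(\xi_1,\eta_1)$ and use the topology of weak convergence. Let $\mathcal X_K^{\rm ind}$ be the closed subset on which $\xi$ and $\eta$ are independent. By Lemma~7.8 and Theorem~8.7 of \cite{Sato}, the infinitely divisible laws with L\'evy measure carried by $[-K,K]^2$ form a closed set, on which means and exponential moments of all orders are continuous. Hence $\mathcal X_K$ and $\mathcal X_K^{\rm ind}$ are completely metrisable, and Baire's theorem applies to them.

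The following lemma reduces genericity to density. For Bernoulli convolutions it is Proposition~8.1 of \cite{PSS}; see also \cite{SV}.

\begin{lemma}\label{lem-Gd}
The integral $I$ converges for every process in $\mathcal X_K$, and the processes for which its law is continuous singular form a $G_\delta$ subset of $\mathcal X_K$.
\end{lemma}

\begin{proof}
Let $I_T$ be the integral over $[0,T]$, $T\in\N$. On a small neighbourhood of a given process there is $\delta\in(0,1)$ with $Ee^{-\delta\xi_1}\le e^{-c}$, and $EI_1^2$ is bounded. Hence $E|I_{T+1}-I_T|^\delta\le Ce^{-cT}$, and the same bound holds for the supremum of the increments over $[T,T+1]$, by Doob's inequality. So $I$ exists, and $E|I-I_T|^\delta\le Ce^{-cT}$ uniformly on the neighbourhood. By the It\^o isometry, the left Riemann sum for $I_T$ with mesh $1/k$ has mean square error at most $C_T/k$, again uniformly. The law of this Riemann sum depends continuously on the process, and therefore so does $\nu$.

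Now $\nu$ is singular if and only if for each $k$ there is an open set $O$ with $\lambda(O)<1/k$ and $\nu(O)>1-1/k$. For each $k$ this is an open condition on $\nu$. By Theorem~2.2 of \cite{BLM}, $\nu$ is continuous if and only if it is not a point mass, which is an open condition as well.
\end{proof}

\subsection{Finitely many jump sizes}

Condition (P) looks restrictive, but it holds on a dense set, even if only the primes $2$ and $3$ are used. Put $\vartheta:=\log2/\log6$.

\begin{lemma}\label{lem-approx}
Let $m\geq 2$, and let $p$ be a probability vector with $p_1/p_2\notin\Q(\vartheta)$. Let $a\in(0,\infty)^m$ be such that $\chi>0$, let $\tau\in\R^m$ be orthogonal to $p$, and let $\varepsilon>0$. Then for each $n\in\N$ there are $t,k\in\Z^m$ such that the numbers $\tilde a_i:=2^{-t_i}6^{-k_i}$ satisfy
\[
\max_i|\log\tilde a_i-\log a_i|<\varepsilon,\qquad|\langle p,t\rangle|<\varepsilon,\qquad|t-n\tau|\le C,
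\]
where $C$ does not depend on $n$. If $\varepsilon$ is small in terms of $\chi$, then $\chi_2>0$ and $\chi_3>0$ for the pair $(\tilde a,p)$.
\end{lemma}

\begin{proof}
Let $\mathbb T:=\R/(\log6)\Z$, and consider the homomorphism
\[
\Xi:\Z^m\to\mathbb T^m\times\R,\qquad\Xi(t):=(t\log2,\langle p,t\rangle).
\]
A character $(j,y)\in\Z^m\times\R$ is trivial on the image of $\Xi$ exactly when $j_i\vartheta+yp_i\in\Z$ for all $i$. The assumption on $p_1/p_2$ forces $y=0$, and then $j=0$ because $\vartheta$ is irrational. So the image is dense. By compactness, there is a finite set $\mathcal F\subset\Z^m$ such that every point of $\mathbb T^m\times[-1,1]$ is at distance less than $\varepsilon$ from $\Xi(\mathcal F)$.

Put $t^0:=(\lfloor n\tau_i\rfloor)_i$, so that $|\langle p,t^0\rangle|\le1$. We can choose $t\in t^0+\mathcal F$ with $\Xi(t)$ at distance less than $\varepsilon$ from $((-\log a_i)_i,0)$, and then choose $k$ accordingly. Finally, for $(\tilde a,p)$ we have $\chi_2-\chi_3=\langle p,t\rangle$ and $\chi_2\log2+\chi_3\log3>\chi-\varepsilon$. This gives the last assertion.
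\end{proof}

We come to the first main result. It is stated for the solution $\nu$ of \eqref{eq-ss}, that is, for compound Poisson processes with $m$ jump sizes.

\begin{theorem}\label{thm-finite}
Let $m\ge3$. For Lebesgue almost every probability vector $p$ and every $b\in\Q^m\setminus\{0\}$, the following hold in the set of all $a\in(0,\infty)^m$ with $\chi>0$:
\begin{itemize}
\item[(i)] $\dim\nu<1$ on a dense subset;
\item[(ii)] $\nu$ is continuous singular on a dense $G_\delta$ subset.
\end{itemize}
Statements {\rm(i)} and {\rm(ii)} also hold in the space of all triples $(a,b,p)$ with $b\in\R^m$ and $\chi>0$. For $m=2$ the same conclusions hold in the open subset where $p_1>a_1$ or $p_2>a_2$.
\end{theorem}

\begin{proof}
We begin by defining the exceptional set of weights. Fix rational $a$ and $b$, and consider the open cone of rates $\pi$ which satisfy (P). It is partitioned into the convex fibres of the linear map $\mathbf d$. Let $\mathcal Z(a,b)$ be the set of those $\pi$ in this cone for which $\sigma(\cdot\,;\pi)\equiv0$, although $\sigma(\cdot\,;\pi')\not\equiv0$ for some $\pi'$ in the same fibre. The terms of \eqref{eq-flux} are continuous in $\pi$ and the series converges locally uniformly, so $\mathcal Z(a,b)$ is a Borel set. By Proposition~\ref{prop-an}, it meets each line through such a point $\pi'$, within the fibre of $\pi'$, in a countable set. So it is null in every fibre, and by Fubini's theorem it is null in $\R^m$. Being a cone, it also meets the simplex in a null set.

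From now on let $p$ lie outside the countably many sets $\mathcal Z(a,b)$, and let $p_1/p_2\notin\Q(\vartheta)$. Take $b\in\Q^m\setminus\{0\}$ and a real vector $a$ with $\chi>0$. We shall find $\tilde a$ arbitrarily close to $a$ for which (P) holds and $\dim\nu<1$. The maps have a common fixed point only if $(1-a_i)_i$ lies on the line $\R b$. Moving $a$ slightly, we may therefore assume that there is no common fixed point for any vector of ratios near $a$.

Since $\chi>0$, there is $j$ with $a_j<1$. Choose a probability vector $p'$ so close to the $j$th vertex of the simplex that
\[
p_j'>a_j\qquad\text{and}\qquad-\sum_ip_i'\log a_i>0 .
\]
As $m\ge3$, there is a vector $\tau\ne0$ orthogonal to both $p$ and $p'$. Apply Lemma~\ref{lem-approx} with small $\varepsilon$ and large $n$. Then $(\tilde a,b,p)$ satisfies (P) with $S=\{2,3\}$, and $d\le2$. Put $l:=(-\log\tilde a_i)_i$ and
\[
t^*:=t-\frac{\langle p,t\rangle}{\langle p,l\rangle}\,l=n\tau+O(1).
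\]
Project $p'$ orthogonally onto the hyperplane $(t^*)^\perp$, and normalise the result to have sum one. Call this vector $p''$. Since $p'\perp\tau$, we have $p''\to p'$ as $n\to\infty$. So for small $\varepsilon$ and large $n$ it is a probability vector with $p_j''>\tilde a_j$ and $\langle p'',l\rangle>0$.

Let $\pi'$ be the positive multiple of $p''$ with $\langle\pi',l\rangle=\langle p,l\rangle$. As $\pi'\perp t^*$, we also have $\langle\pi',t\rangle=\langle p,t\rangle$. These two linear forms determine the drift vector, so $\mathbf d(\pi')=\mathbf d(p)$. By \eqref{eq-notLip} and Theorem~\ref{thm-crit}(i), $\sigma(\cdot\,;\pi')\not\equiv0$. Since $p\notin\mathcal Z(\tilde a,b)$, it follows that $\sigma(\cdot\,;p)\not\equiv0$. Theorem~\ref{thm-crit}(ii) now gives $\dim\nu<1$ for $(\tilde a,b,p)$, which proves (i).

The laws just found are not point masses, so they are continuous singular. The process with rates $p$ depends continuously on $(a,b,p)$, and its jumps are locally bounded. Hence (ii) follows from Lemma~\ref{lem-Gd}. The pairs $(b,p)$ considered are dense, so the statement about triples follows in the same way. If $m=2$ and $p_j>a_j$, we use Lemma~\ref{lem-approx} with $\tau=0$, and apply \eqref{eq-notLip} and Theorem~\ref{thm-crit} directly to $(\tilde a,b,p)$.
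\end{proof}

\noindent{\bf Remarks.}\ (i) Take, for example, $b=(0,1,2)$ and almost any $p$. Within the open set of $a\in(0,1)^3$ where \eqref{eq-super} holds, the singular parameters have Lebesgue measure zero by \cite{SSS}, and are residual by Theorem~\ref{thm-finite}.

(ii) The proof uses the freedom to vary $p$, and says nothing about a prescribed vector such as $p=(1/m,\dots,1/m)$. For $m=d=2$ there is no direction $\zeta\neq0$ to which Proposition~\ref{prop-an} applies, and we do not know whether the restriction in the case $m=2$ can be removed.

\subsection{General L\'evy processes}

Our second main result places no restriction on the small jumps or on the Gaussian part.

\begin{theorem}\label{thm-levy}
Let $K>0$. Each of the spaces $\mathcal X_K$ and $\mathcal X_K^{\rm ind}$ contains a dense $G_\delta$ set of processes for which the law of $\int_0^\infty e^{-\xi_{t-}}\,d\eta_t$ is continuous singular and
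\begin{equation}\label{eq-index}
\int|x|^\alpha\,\Pi_\xi(dx)=\int|x|^\alpha\,\Pi_\eta(dx)=\infty\qquad\text{for all }\alpha\in(0,2).
\end{equation}
In particular, there are independent L\'evy processes $\xi$ and $\eta$, both with bounded jumps and unbounded variation, for which the integral converges and has neither atoms nor a density.
\end{theorem}

\begin{proof}
Compound Poisson processes with finitely many jump sizes, all in $(-K,K)^2$, are dense in both spaces. To see this, remove the small compensated jumps, discretise the remaining L\'evy measure, and approximate the drift and the Gaussian part by frequent small jumps. In the independent case do this separately for the two components. Adding jumps at small rates, we may assume that each component has at least three jump sizes.

In $\mathcal X_K$, Theorem~\ref{thm-finite} shows that such a process is a limit of processes with continuous singular $\nu$. In $\mathcal X_K^{\rm ind}$, first perturb the rates of $\xi$ so that Lemma~\ref{lem-approx} applies, and use it with $\tau=0$ to perturb the jump sizes of $\xi$. Then make the jump sizes of $\eta$ rational. Example~\ref{ex-ind} now shows that $\nu$ is singular, and not a point mass, after an arbitrarily small change in the speed of $\eta$. By Lemma~\ref{lem-Gd}, continuous singularity holds on a dense $G_\delta$ subset of either space.

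For $\alpha<2$ and $k\in\N$, the set where both integrals in \eqref{eq-index} exceed $k$ is open, because weak convergence implies vague convergence of the L\'evy measures away from zero. It is also dense. Indeed, fix $\beta\in(\alpha,2)$, add to each component an independent process which makes the jumps $\pm r$ at rate $r^{-\beta}$ each, and let $r\downarrow0$. Taking the intersection over $k$ and rational $\alpha$, we conclude by Baire's theorem.
\end{proof}

\section*{Appendix}

\noindent{\bf Proof of Lemma~\ref{lem-decay}.}
We follow a random walk of frequencies and count the times at which it is far from the integers. This approach is inspired by Tao's estimate for Syracuse random variables~\cite{Tao}. The way in which linear forms in logarithms enter resembles Stewart~\cite{Stewart}. The theorem of Baker and W\"ustholz~\cite{BW}, applied to the logarithms of $|q|$ and of the primes in $S$, gives a constant $C=C(S)$ such that
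\begin{equation}\label{eq-baker}
|q\gamma-1|\ge\exp\big(-C(1+h(q))\log(2+h(\gamma))\big)
\end{equation}
for all $\gamma\in\Gamma$ and $q\in\Q\setminus\{0\}$ with $q\gamma\ne1$. All constants below depend on $p$ only through positive lower bounds for the $p_i$ and the $\chi_\ell$. This gives the asserted uniformity.

If $d=1$, then $h(\gamma)$ is a constant multiple of $|\log\gamma|$, the hypothesis bounds $h(\gamma)$, and there is nothing to prove. So let $d\ge2$, and let $L:=h(\gamma)$ be large. Changing notation, put $n:=\lfloor L^{1/4}/2\rfloor$. By monotonicity it suffices to show that $\kappa_{2n}(u\gamma)=O(n^{-M})$ for every $M$.

\medskip\noindent\emph{Step 1: a positive majorant.}
Some $a_i$ differs from one and there is no common fixed point, so two of the maps, say $g_1$ and $g_2$, do not commute. Put
\[
\Delta:=\frac{g_2(g_1(0))-g_1(g_2(0))}{a_1a_2}\ne0,\qquad V_k:=W_{2k},\qquad y_k:=\Delta u\gamma V_k .
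\]
Let $\epsilon_k$ be the indicator of the event $\{\iota_{2k+1},\iota_{2k+2}\}=\{1,2\}$, which has probability $\beta:=2p_1p_2$. Condition on all the unordered pairs $\{\iota_{2k+1},\iota_{2k+2}\}$. This determines the $V_k$, and leaves the orders within the pairs independent and uniform. If $\epsilon_k=1$ and $k<n$, reversing the $k$th pair changes $Y_{2n}$ by $\pm\Delta V_k$. Hence
\[
\kappa_{2n}(u\gamma)\le E\prod_{k<n}|\cos\pi y_k|^{\epsilon_k}\le E\exp\Big(-\sum_{k<n}\epsilon_k\|y_k\|^2\Big).
\]
Since $Ee^{-2t\epsilon_k}\le e^{-\beta t}$ for $0\le t\le1/4$, the process $\exp\sum_{k<j}(\beta-2\epsilon_k)\|y_k\|^2$, $j\geq0$, is a supermartingale. By the Cauchy--Schwarz inequality it is enough to prove that, for every $M$,
\begin{equation}\label{eq-goal}
E\exp\Big(-\beta\sum_{k<n}\|y_k\|^2\Big)=O(n^{-M}).
\end{equation}

\noindent\emph{Step 2: the cost of leaving a small neighbourhood of zero.}
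For $D>1$ let $\omega_0(D):=\min\{k:V_k\ge e^D\}$ and $\omega(D):=\omega_0(D)+\lceil\log D\rceil$. We claim that there is $\delta_0>0$ such that, for all large $D$,
\begin{equation}\label{eq-pass}
E\exp\Big(-\beta\sum_{k<\omega(D)}\|e^{-D}V_k\|^2\Big)\le D^{-\delta_0}.
\end{equation}
Let $C_0\geq1$ bound the steps of $\log V_k$ in modulus, and let $O:=\log V_{\omega_0(D)}-D\in[0,C_0]$ be the overshoot. We first show that $O$ is well spread out.

Since $d\ge2$, the walk $\log V_k$ has two possible steps $s_1,s_2$ which are logarithms of multiplicatively independent elements of $\Gamma$. For $\theta\in\R$ let $n_j$ be an integer nearest to $\theta s_j$. Then $|n_1s_2-n_2s_1|\le C(\|\theta s_1\|+\|\theta s_2\|)$. Unless $n_1=n_2=0$, the left hand side is at least $c|\theta|^{-C}$, by \eqref{eq-baker} with $q=1$. Hence
\[
\|\theta s_1\|^2+\|\theta s_2\|^2\ge c\min\{\theta^2,|\theta|^{-C_1}\}
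\]
for some $C_1\ge1$. Let $X_t$ be the walk $\log V_k$ run at the times of a Poisson process of rate one. Then $|E\,\ee(\theta X_t)|\le\exp(-ct\min\{\theta^2,|\theta|^{-C_1}\})$. Put $r:=D^{-1/(2C_1)}$, and let $J\subset[0,C_0+1]$ be an interval of length $r$. If $|tEX_1-D|\le\sqrt D\log D$, Esseen's concentration inequality (\cite{Petrov}, Chapter~1) gives
\[
P(X_t\in D+J)\le Cr\int_{-1/r}^{1/r}|E\,\ee(\theta X_t)|\,d\theta\le CrD^{-1/2}.
\]
By Bernstein's inequality, the integral of $P(X_t\in D+J)$ over all other $t$ is $O(1/D)$. Therefore
\begin{equation}\label{eq-over}
P(O\in J)\le\sum_{k\ge0}P(\log V_k\in D+J)=\int_0^\infty P(X_t\in D+J)\,dt\le Cr\log D .
\end{equation}

Next let $K:=\lceil\varepsilon\log D\rceil$ and
\[
\Phi(y):=E\exp\Big(-\beta\sum_{k<K}\|e^yV_k\|^2\Big),\qquad0\le y\le C_0+1 .
\]
The Lipschitz constant of $\Phi$ is at most $Ce^{2C_0K}$. We fix $\varepsilon\in(0,1)$ so small that this is at most $Cr^{-1/2}$.

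Outside an event of probability $O(e^{-cK})$ we have $V_{K-1}\ge e^{cK}$. As the steps are bounded, there are then indices $0=k_1<\dots<k_N<K$ with $N\ge cK$ and $V_{k_{j+1}}\ge3V_{k_j}$. Every non-empty signed sum of distinct $V_{k_j}$ has modulus at least $1/2$. Choose $c_1\in(0,1/2)$ with $e^{-\beta\|t\|^2}\le1-c_1+c_1\cos2\pi t$ for all $t$. Choose also an integrable function $F\ge0$, with $F\ge1$ on $[1,e^{C_0+1}]$, whose Fourier transform vanishes outside $(-1/2,1/2)$. Expanding the product gives
\[
\int_\R F(t)\prod_{j=1}^N\big(1-c_1+c_1\cos2\pi tV_{k_j}\big)\,dt=(1-c_1)^N\int_\R F(t)\,dt .
\]
It follows that $\int_0^{C_0+1}\Phi(y)\,dy\le Ce^{-cK}$. By the strong Markov property, the left hand side of \eqref{eq-pass} is at most $E\Phi(O)$. Covering $[0,C_0]$ by consecutive intervals of length $r$ and using \eqref{eq-over}, we obtain $E\Phi(O)\le C(e^{-cK}+r^{1/2})\log D$. This proves \eqref{eq-pass}.

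\medskip\noindent\emph{Step 3: repeated passages.}
We first note that
\begin{equation}\label{eq-low}
\|y_k\|\ge\exp\big(-C(k+\sqrt n)\log n\big),\qquad0\le k\le n .
\end{equation}
Indeed, the hypothesis gives $\log|u|+|\log\gamma|\le C\sqrt n$, so $|\log|y_k||\le C(k+\sqrt n)$. This settles the case where the integer $N$ nearest to $y_k$ is zero. Otherwise $y_k/N=q\gamma$, where $q:=\Delta uV_k/N$ has height at most $C(k+\sqrt n)$. This is less than $L=h(\gamma)$, so $q\gamma\ne1$ and \eqref{eq-baker} applies.

Put $T:=n^{1/4}$. Call a time $k<n$ \emph{deep} if $y_k=N+z$ with $N\in\Z$, $|z|\le e^{-T}$, and $v_\ell(N)\ge T$ for all $\ell\in S$; here $v_\ell(0):=\infty$. Define stopping times as follows. Let $\tau_0':=0$, and let $\tau_j$ be the first deep time which is at least $\tau_{j-1}'$, with $\tau_j=\tau_j'=\infty$ if there is none. If $\tau_j<\infty$, put $D_j:=-\log\|y_{\tau_j}\|$, which lies in $[T,\infty)$ by \eqref{eq-low}, and put $\tau_j':=\tau_j+\omega(D_j)$. Here $\omega$ is computed from the shifted walk $V_k':=V_{\tau_j+k}/V_{\tau_j}$.

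Condition on the past up to $\tau_j<\infty$, and write $y_{\tau_j}=N+z$. By (P), with probability $1-O(e^{-cT})$ all the numbers $NV_k'$ are integers. In that case $\|y_{\tau_j+k}\|=\|e^{-D_j}V_k'\|$ for all $k$. By \eqref{eq-pass}, the conditional expectation of $\exp(-\beta\sum_{\tau_j\le k<\tau_j'}\|y_k\|^2)$ is thus at most $2T^{-\delta_0}$. Iterating, we find for each fixed $j$ that
\begin{equation}\label{eq-iter}
E\Big[\exp\Big(-\beta\sum_{k<n}\|y_k\|^2\Big);\,\tau_j'\le n\Big]\le(2T^{-\delta_0})^j .
\end{equation}

\noindent\emph{Step 4: conclusion.}
Let $\Omega_0$ be the event that $v_\ell(V_{k'}/V_k)\ge\chi_\ell(k'-k)$ for all $\ell\in S$ and all $0\le k<k'\le n$ with $k'-k\ge T$. The steps of $v_\ell(V_k)$ have mean $2\chi_\ell$, so Hoeffding's inequality gives $P(\Omega_0^c)\le Cn^2e^{-cT}$.

Write $y_k=N_k+z_k$ with $N_k\in\Z$ and $|z_k|=\|y_k\|$. The ratio $q:=V_{k+1}/V_k$ lies in a finite set of rationals, and $N_{k+1}-qN_k=qz_k-z_{k+1}$. So there is $\varepsilon_0>0$ such that both sides vanish whenever $|z_k|<\varepsilon_0$ and $|z_{k+1}|<\varepsilon_0$. Along a run of consecutive times with $|z_k|<\varepsilon_0$, both $N_k$ and $z_k$ are therefore proportional to $V_k$. On $\Omega_0$, the midpoint of such a run in $[0,n)$ is deep if the run has length at least $C_2T$, for a suitable constant $C_2$. This is because the exponents $v_\ell(N_k)$ grow by at least $T$ over the first half of the run, and $|z_k|$ grows by a factor of at least $e^T$ over the second half.

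Suppose that $\Omega_0$ occurs and that $\|y_k\|\ge\varepsilon_0$ for fewer than $T$ indices $k<n$. Then every subinterval of $[0,n)$ of length $CT^2=C\sqrt n$ contains such a run, and hence a deep time. By \eqref{eq-low} and the definition of $\Omega_0$, we get
\[
\tau_j\le\tau_{j-1}'+C\sqrt n,\qquad\tau_j'\le\tau_j+C(\tau_j+\sqrt n)\log n,
\]
as long as the right hand sides are less than $n$. For fixed $j$ and large $n$, induction gives $\tau_j'\le\sqrt n\,(C\log n)^j<n$.

Combining this with \eqref{eq-iter}, we see that the left hand side of \eqref{eq-goal} is at most
\[
Cn^2e^{-cT}+e^{-\beta\varepsilon_0^2T}+(2T^{-\delta_0})^j
\]
for every fixed $j$ and all large $n$. Since $T=n^{1/4}$ and $j$ is arbitrary, \eqref{eq-goal} follows. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ACHZ} Arias-Castro, E., Cand\`es, E.J., Helgason, H. and Zeitouni, O. (2008) Searching for a trail of evidence in a maze. \emph{Ann. Statist.} {\bf 36}, 1726--1757.

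\bibitem{BW} Baker, A. and W\"ustholz, G. (1993) Logarithmic forms and group varieties. \emph{J. Reine Angew. Math.} {\bf 442}, 19--62.

\bibitem{BB} Baker, S. and Banaji, A. (2026) Self-similar and self-conformal measures with slow Fourier decay. arXiv:2602.05593.

\bibitem{BLRR} Behme, A., Lindner, A., Reker, J. and Rivero, V. (2021) Continuity properties and the support of killed exponential functionals. \emph{Stoch. Process. Appl.} {\bf 140}, 115--146.

\bibitem{BLM} Bertoin, J., Lindner, A. and Maller, R. (2008) On continuity properties of the law of integrals of L\'evy processes. \emph{S\'eminaire de Probabilit\'es XLI}, Lecture Notes in Math. {\bf 1934}, 137--159. arXiv:math/0604551.

\bibitem{Bolthausen} Bolthausen, E. (1989) A note on the diffusion of directed polymers in a random environment. \emph{Comm. Math. Phys.} {\bf 123}, 529--534.

\bibitem{Bremont} Br\'emont, J. (2021) Self-similar measures and the Rajchman property. \emph{Ann. H. Lebesgue} {\bf 4}, 973--1004.

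\bibitem{BT} Brieussel, J. and Tanaka, R. (2015) Discrete random walks on the group Sol. \emph{Israel J. Math.} {\bf 208}, 291--321.

\bibitem{Brofferio} Brofferio, S. (2006) The Poisson boundary of random rational affinities. \emph{Ann. Inst. Fourier} {\bf 56}, 499--515.

\bibitem{CFMZ} Cheng, G., Fang, X., Ma, X. and Zhang, H. (2026) Strict Hausdorff-dimension drop for quartic Salem Bernoulli convolutions. arXiv:2610.12072.

\bibitem{Erdos} Erd\H{o}s, P. (1939) On a family of symmetric Bernoulli convolutions. \emph{Amer. J. Math.} {\bf 61}, 974--976.

\bibitem{Garsia} Garsia, A.M. (1963) Entropy and singularity of infinite convolutions. \emph{Pacific J. Math.} {\bf 13}, 1159--1169.

\bibitem{GV} Gundy, R.F. and Varopoulos, N.Th. (1976) A martingale that occurs in harmonic analysis. \emph{Ark. Mat.} {\bf 14}, 179--187.

\bibitem{KK1} Kittle, S. and Kogler, C. (2024) On absolute continuity of inhomogeneous and contracting on average self-similar measures. arXiv:2409.18936.

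\bibitem{KK2} Kittle, S. and Kogler, C. (2026) On $L^p$ density of self-similar measures and Bernoulli convolutions. arXiv:2611.17277.

\bibitem{LiS} Li, J. and Sahlsten, T. (2022) Trigonometric series and self-similar sets. \emph{J. Eur. Math. Soc.} {\bf 24}, 341--368.

\bibitem{LM} Lindner, A. and Maller, R. (2005) L\'evy integrals and the stationarity of generalised Ornstein--Uhlenbeck processes. \emph{Stoch. Process. Appl.} {\bf 115}, 1701--1722.

\bibitem{LS} Lindner, A. and Sato, K. (2009) Continuity properties and infinite divisibility of stationary distributions of some generalized Ornstein--Uhlenbeck processes. \emph{Ann. Probab.} {\bf 37}, 250--274.

\bibitem{Mathieu} Mathieu, P. (2006) Carne--Varopoulos bounds for centered random walks. \emph{Ann. Probab.} {\bf 34}, 987--1011.

\bibitem{OpenAI} OpenAI (2026) Arithmetic classification and non-Pisot singularity for Bernoulli convolutions. Preprint, github.com/openai/math.

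\bibitem{PSS} Peres, Y., Schlag, W. and Solomyak, B. (2000) Sixty years of Bernoulli convolutions. In \emph{Fractal Geometry and Stochastics II}, 39--65. Birkh\"auser, Basel.

\bibitem{Petrov} Petrov, V.V. (1995) \emph{Limit Theorems of Probability Theory}. Oxford University Press, Oxford.

\bibitem{Rio} Rio, E. (2009) Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} {\bf 22}, 146--163.

\bibitem{SSS} Saglietti, S., Shmerkin, P. and Solomyak, B. (2018) Absolute continuity of non-homogeneous self-similar measures. \emph{Adv. Math.} {\bf 335}, 60--110.

\bibitem{Sato} Sato, K. (1999) \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge.

\bibitem{SV} Simon, K. and V\'ag\'o, L. (2017) Singularity versus exact overlaps for self-similar measures. arXiv:1702.06785.

\bibitem{Stewart} Stewart, C.L. (1980) On the representation of an integer in two different bases. \emph{J. Reine Angew. Math.} {\bf 319}, 63--72.

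\bibitem{Tao} Tao, T. (2022) Almost all orbits of the Collatz map attain almost bounded values. \emph{Forum Math. Pi} {\bf 10}, e12.

\end{thebibliography}

\end{document}
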